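\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}

\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\alg}{\mathsf{ALG}}
\newcommand{\otc}{\mathsf{OTC}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Competitive Ratios for Online Disjoint Set Covers\\ and Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the online packing of disjoint set covers, spanning trees and, more generally, bases of a polymatroid of rank $r$. Elements arrive one at a time and are colored irrevocably, and each color class that is a base earns one unit. Algorithms with competitive ratio $O(\log^2 r)$ are known, while the best lower bound, proved for set covers, is $\Omega(\log r/\log\log r)$. We close this gap and determine the leading constants. The optimal randomized ratio is $(1+o(1))\ln^2 r$ for set covers and for general polymatroids. It is $(\frac12+o(1))\ln^2 r$ for spanning trees and for general matroids. One polynomial-time algorithm attains both bounds, with two different threshold functions. We match a sufficient and a necessary condition, as Sun et al.\ did for online knapsack problems, and the same functions reappear in the worst-case instances.
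\end{abstract}

\section{Introduction}

Many systems need several disjoint groups of resources, each able to do a job on its own. Sensors are split into shifts that each observe a whole region, and links are split into trees that each connect a whole network. When resources appear over time and must be committed on arrival, forming these groups is an online problem.

Two versions have been studied. In the \emph{online disjoint set cover problem}~\cite{PBV,EGK,BBJ}, subsets of an $n$-point universe arrive one by one. Each must be given a color at once, and the goal is to maximize the number of colors that cover the universe. In the \emph{online disjoint spanning tree problem}~\cite{CCZ}, the edges of a multigraph on $n$ vertices arrive, and a color counts if it connects all vertices. Both are special cases of packing the bases of a polymatroid.

The best algorithms for both problems are $O(\log^2 n)$-competitive~\cite{EGK,BBJ,CCZ}. One logarithm pays for coloring at random, as in the coupon collector problem. The other pays for not knowing the size of the optimum. The best lower bound for set covers is $\Omega(\log n/\log\log n)$~\cite{EGK}, and we know of no super-constant lower bound for spanning trees. This leaves a basic question open: \emph{must an online algorithm pay for both logarithms?}

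\textbf{Contributions of This Paper.}
We show that it must, even for spanning trees, where the offline problem is solvable exactly. We also compute how much it pays.

Our matching of a sufficient and a necessary condition follows the work of Sun et al.~\cite{Sun} on online knapsack and one-way trading. They run an algorithm governed by a threshold function. They tighten its primal-dual analysis with constraints read off the online run, which gives a differential inequality that is sufficient for competitiveness. A one-parameter family of instances gives a necessary condition, and the algorithm is optimal when both conditions bind. In our setting, the limited resource is the unit of probability with which an element picks its color. The competing uses of this resource are the possible values of the optimum.

Our contributions are the following.
\begin{itemize}
\item For disjoint set covers, and for polymatroids of rank $r$, the optimal competitive ratio is $(1+o(1))\ln^2 r$. Here $r=n$ for set covers. Together with~\cite{BBJ}, this shows that the deterministic ratio for set covers is $\Theta(\log^2 n)$.
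\item For disjoint spanning trees, and for matroids of rank $r$, the optimal competitive ratio is $(\frac12+o(1))\ln^2 r$. Here $r=n-1$ for spanning trees.
\item Both upper bounds come from one algorithm that runs in polynomial time with a value oracle. Both lower bounds hold for randomized algorithms with unlimited computation, even if an additive loss depending arbitrarily on $r$ is allowed.
\item If the optimum is announced in advance, the best ratio (with an additive loss allowed) drops to $(1+o(1))\ln r$ in all of these problems.
\end{itemize}

\textbf{Related Work.} Three lines of work are closest to ours.

\textit{Offline Packing of Bases.} Disjoint bases of a matroid can be packed optimally~\cite{Edmonds}. For set covers, uniformly random coloring gives a logarithmic approximation, and this is the best possible in polynomial time under standard assumptions~\cite{FHKS}. C\u{a}linescu, Chekuri and Vondr\'ak~\cite{CCV} extended the guarantee to polymatroids; see also Karger~\cite{Karger} for matroids. They track the expected missing rank of a growing random sample, and so do we.

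\textit{Online Packing of Bases.} Pananjady, Bagaria and Vaze~\cite{PBV} introduced online disjoint set covers and gave an $O(\log n)$-competitive algorithm that knows the minimum degree. Emek, Goldbraikh and Kantor~\cite{EGK} obtained $O(\log^2 n)$ without that knowledge. They also proved the $\Omega(\log n/\log\log n)$ lower bound, which holds even with it. Bienkowski, Byrka and Je\.z~\cite{BBJ} achieved $O(\log^2 n)$ deterministically. Chandrasekaran, Chekuri and Zhu~\cite{CCZ} gave randomized $O(\log^2 r)$-competitive algorithms for spanning trees and polymatroids. From~\cite{EGK,CCZ} we take the idea of spreading an element's color over logarithmically many scales around an online estimate. Our estimate is the first-fit index. For graphs this is the forest index of Nagamochi and Ibaraki~\cite{NI}, which has served as a sampling weight in cut sparsification~\cite{FHHP}.

\textit{Threshold Functions.} Threshold algorithms for online knapsack appear in~\cite{ZCL}, and the online primal-dual method is surveyed in~\cite{BN}. The summation over scales in our lower bounds follows the classical argument for one-way trading~\cite{EFKT}, in the utilization form used in~\cite{Sun}. These works do not consider base packing.

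\section{The Online Disjoint Bases Problem}

\subsection{Problem Statement}

A \emph{polymatroid} on a finite set $\caln$ is a monotone submodular function $f:2^{\caln}\to\mathbb{Z}_{\ge0}$ with $f(\emptyset)=0$. Its rank is $r=f(\caln)$. We write $f(X\mid A)=f(A\cup X)-f(A)$. A \emph{base} is any set $T$ with $f(T)=r$; it need not be minimal. The polymatroid is a \emph{matroid} if $f(e)\le1$ for all $e\in\caln$.

The algorithm knows $r$. Elements arrive one at a time, and the algorithm may evaluate $f$ on sets of elements that have arrived. It must color each element before the next one arrives, and it has an unlimited supply of colors. A color is \emph{complete} if its final class is a base. Let $\alg$ be the number of complete colors, and let $\opt$ be the maximum number of disjoint bases.

The adversary is oblivious. An algorithm is \emph{$\alpha$-competitive} if $\E[\alg]\ge\opt/\alpha$ on every instance of rank $r$. It is \emph{weakly $\alpha$-competitive} if $\E[\alg]\ge\opt/\alpha-\rho$ for some $\rho$ that depends only on $r$. Our main upper bounds use the first notion and our main lower bounds the second. Throughout, $r$ is sufficiently large.

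\subsection{Examples}

\textbf{Disjoint Set Covers.} The elements are subsets of a known universe of $n$ \emph{points}, and $f(X)$ is the size of the union of the sets in $X$. The bases are the covers, and $r=n$.

\textbf{Disjoint Spanning Trees.} The elements are the edges of a connected multigraph on $n$ known vertices, and $f(X)$ is $n$ minus the number of components formed by $X$. This is a matroid with $r=n-1$. A set is a base when it contains a spanning tree.

\section{Algorithms \& Results}

If $\opt=d$ were known, a color that receives each element with probability slightly above $(\ln r)/d$ would be complete with high probability. We therefore name each color by a positive integer $d$, and try to complete color $d$ whenever $\opt\ge d$. The probabilities $(\ln r)/d$ have a divergent sum, so each element must decide which colors to serve and how generously.

\subsection{Online Threshold-Based Coloring ($\otc$)}

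Set $L=\lceil\ln r+3\ln\ln r\rceil$ and $\kappa=L/(L+1)$. Note that $re^{-L}\le1/\ln^3r$ and $\kappa L\ge L-1$.

The algorithm maintains disjoint sets $F_1,F_2,\dots$, initially empty. An arriving element $e$ joins the first $F_j$ with $f(e\mid F_j)>0$, and its \emph{level} is $\eta(e)=j$. If $f(e)=0$, its level is $\infty$. Levels depend only on the input. If $\eta(e)\le Ld$, the \emph{depth} of $e$ for color $d$ is $\ln(Ld/\eta(e))\ge0$.

\begin{dfn}[Threshold Function]
A threshold function is a continuous non-decreasing map $\phi:[0,L]\to[0,L]$. Its \emph{area} is $|\phi|=\int_0^L\phi(s)\,ds$. Its \emph{rate} at depth $z\ge0$ is the length $\psi(z)$ of the set $\{s\in[0,L]:\phi(s)\ge z\}$.
\end{dfn}

One can picture a color sampling elements during a time interval $[0,L]$ and admitting, at time $s$, only those of depth at most $\phi(s)$. The rate $\psi$ is non-increasing, with $\psi(0)=L$ and $\int_0^\infty\psi=|\phi|$. Put
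\[
d_0=\lceil L^{3/2}\rceil,\qquad a=\Big\lceil\frac{|\phi|}{1-L^{-1/2}}\Big\rceil .
\]
We only use functions with $|\phi|\ge L^2/2$, so $d_0/a=O(L^{-1/2})$. Algorithm~\ref{alg:otc} gives the details. Its first line takes care of instances with a very small optimum.

\begin{algorithm}[t]
\caption{Online Threshold-Based Coloring with Threshold Function $\phi$ ($\otc_\phi$)}
\label{alg:otc}
\begin{algorithmic}[1]
\State with probability $d_0/a$, give every element color $0$ and skip the remaining lines;
\State draw $\xi$ uniformly from $\{0,\dots,a-1\}$ and set $\cald=\{d_0+\xi+ia: i=0,1,2,\dots\}$;
\While{an element $e$ arrives}
\State compute its level $\eta(e)$ and update the sets $F_j$;
\State for each $d\in\cald$ with $Ld\ge\eta(e)$, set $p_d=\psi\big(\ln(Ld/\eta(e))\big)/d$;
\State using fresh randomness, give $e$ color $d$ with probability $p_d$, and color $0$ otherwise.
\EndWhile
\end{algorithmic}
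\end{algorithm}

\subsection{Key Idea: Matching a Sufficient and a Necessary Condition}

The dual of the base packing LP puts non-negative weights on the elements so that every base has weight at least one. By submodularity, the weights $f(e\mid A)/(r-f(A))$ are feasible whenever $f(A)<r$. Weak duality therefore gives
\begin{equation}\label{eq:weak}
\sum\nolimits_{e\in\caln}f(e\mid A)\ \ge\ \opt\cdot(r-f(A))\qquad\text{for all }A\subseteq\caln .
\end{equation}
This suffices to analyze uniform sampling. It does not say whether the dual weight lies on the elements that a given color actually samples.

We add constraints that come from the online run, a step that resembles one in~\cite{Sun}. The sets $F_j$ show that the elements of level above $Ld$ can be dropped at little cost, and that few elements lie at large depth. This leads to the following sufficient condition.

\begin{lem}\label{lem:suff}
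Suppose $f(e)\le w$ for all $e$, and let $|\phi|\ge L^2/2$. Suppose every continuous, piecewise smooth $R:[0,L]\to\mathbb{R}_{\ge0}$ with
\begin{equation}\label{eq:ode}
R(0)=r,\qquad R'(s)\le-\kappa R(s)+rL\,e^{-\phi(s)}\min\{R(s),w\}
\end{equation}
satisfies $R(L)\le\gamma<1$. Then $\otc_\phi$ is $\alpha$-competitive with $\alpha=(1+O(L^{-1/2}))\,|\phi|/(1-\gamma)$.
\end{lem}

Here $R(s)$ stands for the rank that a color is still missing. We want it to decay like $re^{-s}$, so the last term in~\eqref{eq:ode} should be about as large as the first, and no larger. Ignoring factors polynomial in $L$, this suggests $\phi(s)=s$ when $w=1$, and $\phi(s)=L$ when $w=r$. The two areas are $L^2/2$ and $L^2$.

The necessary condition uses instances that share a first stage and differ in the \emph{scale} $k$ of the optimum. The \emph{utilization} $u(c)$ measures how much of the first stage color $c$ has consumed.

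\begin{lem}\label{lem:nec}
Fix $r$, $\eps>0$, $\beta,\delta>0$, scales $k_1,\dots,k_q$ with $k_{i+1}\ge(1+\eps)k_i$, and numbers $\lambda_1\ge\dots\ge\lambda_q>0$. Suppose that for every integer $t\ge1$ there are random instances $\cali_1,\dots,\cali_q$ of rank $r$ with a common first stage and $\opt(\cali_i)\ge tk_i$. Suppose also that, for every algorithm, the coloring of the first stage determines numbers $u(c)\ge0$ with $\sum_cu(c)\le t\beta$ and
\begin{equation}\label{eq:nec}
\E[\alg(\cali_i)]\ \le\ \E\,\big|\{c:u(c)\ge\lambda_i/k_i\}\big|+\delta\,tk_i\qquad(1\le i\le q).
\end{equation}
Then every weakly $\alpha$-competitive algorithm satisfies
\[
\frac1\alpha\ \le\ \delta+\frac{(1+\eps)\,\beta}{\eps\sum_i\lambda_i}.
\]
\end{lem}

The number $\lambda_i$ is the rate that a color needs in order to be complete at scale $k_i$. It is the counterpart of $\psi$. Our spanning tree instances force a rate that falls linearly in $\ln k$, like the rate of $\phi(s)=s$. Our set cover instances force a constant rate, like that of $\phi(s)=L$.

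\subsection{Summary of Results}

We begin with matroids.

\begin{thm}\label{thm:mat-up}
For matroids of rank $r$, $\otc_\phi$ with $\phi(s)=s$ has competitive ratio at most $\frac12\ln^2r+O(\ln^{3/2}r)$.
\end{thm}

\begin{thm}\label{thm:mat-low}
Every weakly $\alpha$-competitive randomized algorithm for disjoint spanning trees on $n$ vertices has $\alpha\ge(\frac12-o(1))\ln^2n$.
\end{thm}

When a single element can carry a large part of the rank, the optimal ratio doubles.

\begin{thm}\label{thm:poly-up}
For polymatroids of rank $r$, $\otc_\phi$ with $\phi(s)=L$ has competitive ratio at most $\ln^2r+O(\ln^{3/2}r)$.
\end{thm}

\begin{thm}\label{thm:poly-low}
Every weakly $\alpha$-competitive randomized algorithm for disjoint set covers on $n$ points has $\alpha\ge(1-o(1))\ln^2n$.
\end{thm}

\section{Optimal Online Algorithms for Matroids and Spanning Trees}

This section proves the two general lemmas and applies them in the simpler case of matroids.

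\subsection{Proof of Theorem~\ref{thm:mat-up}: Designing the Threshold Function}

We start with the instance-dependent version of~\eqref{eq:weak}. It holds for every polymatroid.

\begin{pro}\label{pro:dual}
Let $1\le d\le\opt$ be an integer, and let $\caln_d=\{e:\eta(e)\le Ld\}$.

(i) For every real $x\ge0$, at most $rx$ elements have level at most $x$.

(ii) For every $A\subseteq\caln$, we have $\sum_{e\in\caln_d}f(e\mid A)\ge\kappa d\,(r-f(A))$.
\end{pro}

\begin{proof}
Each element added to $F_j$ raises $f(F_j)$ by at least one. So $|F_j|\le r$, which gives (i).

For (ii), let $\Sigma$ be the sum on the left and let $Z=\caln\setminus\caln_d$. Fix $j\le Ld$. Every element of $Z$ had zero marginal value for $F_j$ when it arrived. By submodularity, $f(A\cup F_j\cup Z)=f(A\cup F_j)$ for the final set $F_j$. Hence $\sum_{e\in F_j}f(e\mid A)\ge f(F_j\mid A)\ge f(Z\mid A)$. Summing over $j\le Ld$ gives
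\[
\Sigma\ \ge\ Ld\,\big(f(A\cup Z)-f(A)\big).
\]
Next we apply~\eqref{eq:weak} to the set $A\cup Z$, for which the elements of $Z$ have marginal value zero:
\[
\Sigma\ \ge\ \sum\nolimits_{e\in\caln_d}f(e\mid A\cup Z)\ =\ \sum\nolimits_{e\in\caln}f(e\mid A\cup Z)\ \ge\ d\,\big(r-f(A\cup Z)\big).
\]
Together these give $\Sigma/(Ld)+\Sigma/d\ge r-f(A)$, which is (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:suff}]
\textbf{Step I: the algorithm is well defined.} For an element of level $\eta$, the function $p(x)=\psi(\ln(Lx/\eta))/x$ is non-increasing on $[\eta/L,\infty)$ and has integral $|\phi|$. The colors available to the element form a progression with step $a$ whose first term is at least $d_0$. Thus
\[
\sum\nolimits_dp_d\ \le\ \frac L{d_0}+\frac{|\phi|}a\ \le\ L^{-1/2}+(1-L^{-1/2})=1 .
\]

\textbf{Step II: one color.} Condition on the algorithm reaching line~2 and on $\xi$. Fix $d\in\cald$ with $d\le\opt$, and let $z_e$ be the depth of $e\in\caln_d$ for color $d$. The elements of $\caln_d$ receive color $d$ independently, with probabilities $\psi(z_e)/d$.

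Define a growing random set $A(s)$ for $s\in[0,L]$, starting from $A(0)=\emptyset$. Call $e\in\caln_d$ \emph{awake} at time $s$ if $z_e\le\phi(s)$. While awake, $e$ joins the set at rate $1/d$, independently of the other elements. It lies in $A(L)$ with probability $1-e^{-\psi(z_e)/d}\le\psi(z_e)/d$. So we can couple the two experiments so that color $d$ contains $A(L)$.

Let $R(s)=\E[r-f(A(s))]$. The set of awake elements changes finitely often. At all other times,
\[
R'(s)=-\frac1d\,\E\sum\nolimits_{e\text{ awake}}f(e\mid A(s)).
\]
An element of $\caln_d$ that is not awake has level below $Ld\,e^{-\phi(s)}$. By Proposition~\ref{pro:dual}(i), there are at most $rLd\,e^{-\phi(s)}$ such elements. Each has marginal value at most $\min\{r-f(A(s)),w\}$, whose expectation is at most $\min\{R(s),w\}$. Subtracting their contribution from Proposition~\ref{pro:dual}(ii) gives~\eqref{eq:ode}. The missing rank is a non-negative integer, so color $d$ is incomplete with probability at most $R(L)\le\gamma$.

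\textbf{Step III: all colors.} Each integer $d\ge d_0$ belongs to $\cald$ with probability $1/a$. If $\opt\ge1$, line~1 yields one complete color. Therefore
\[
\E[\alg]\ \ge\ \frac{d_0}a+\Big(1-\frac{d_0}a\Big)(1-\gamma)\frac{\max\{\opt-d_0+1,0\}}a\ \ge\ \Big(1-\frac{d_0}a\Big)(1-\gamma)\frac{\opt}a .
\]
The lemma follows because $a=(1+O(L^{-1/2}))|\phi|$ and $d_0/a=O(L^{-1/2})$.
\end{proof}

To prove Theorem~\ref{thm:mat-up}, take $w=1$ and $\phi(s)=s$. Inequality~\eqref{eq:ode} gives
\[
\big(e^{\kappa s}R(s)\big)'\le rL\,e^{(\kappa-1)s}\le rL .
\]
Hence $R(L)\le re^{-\kappa L}(1+L^2)\le e(1+L^2)/\ln^3r=O(1/\ln r)$. Lemma~\ref{lem:suff} with $|\phi|=L^2/2$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:mat-low}: Bounding the Optimal Competitive Ratio}

\begin{proof}[Proof of Lemma~\ref{lem:nec}]
The numbers $\lambda_i/k_i$ fall by a factor of at least $1+\eps$ from one index to the next. So for every color $c$,
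\[
\sum\nolimits_i\frac{\lambda_i}{k_i}\,\mathbf 1\Big[u(c)\ge\frac{\lambda_i}{k_i}\Big]\ \le\ \frac{1+\eps}{\eps}\,u(c).
\]
A weakly $\alpha$-competitive algorithm has $\E[\alg(\cali_i)]\ge tk_i/\alpha-\rho$. The joint distribution of the numbers $u(c)$ does not depend on $i$. Multiply~\eqref{eq:nec} by $\lambda_i/k_i$ and sum over $i$ to obtain
\[
t\Big(\frac1\alpha-\delta\Big)\sum\nolimits_i\lambda_i-\rho\sum\nolimits_i\frac{\lambda_i}{k_i}\ \le\ \frac{1+\eps}\eps\,t\beta .
\]
Divide by $t$ and let $t\to\infty$.
\end{proof}

Both lower bounds use scales defined by $k_{i+1}=\lceil(1+\eps)k_i\rceil$. If $k_1$ is large enough in terms of $\eps$, then
\begin{equation}\label{eq:grid}
(1+\eps)k_i\le k_{i+1}\le e^{\eps}k_i .
\end{equation}

Fix $\eps\in(0,1/10)$ and let $r=n-1$ be large. Start the scales at $k_1=\lceil r^\eps\rceil$ and keep those that are at most $r^{1-\eps}$. Put $\lambda_i=(1-3\eps)\ln(r/k_i)$.

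\textbf{The Instances.} The first stage is a star with $r$ leaves, with $t$ parallel copies of each edge. For a scale $k=k_i$, draw $m=\lfloor\eps r/k\rfloor$ disjoint \emph{bundles} of $k$ leaves each, uniformly at random. Form a forest from a path through each bundle and from the star edges of the leaves outside all bundles. The second stage presents $tk$ copies of each edge of this forest.

Each bundle is joined to the rest of the graph by exactly $tk$ edges, all from the first stage. One copy of the forest and one such edge per bundle form a spanning tree. So $\opt=tk$.

\textbf{The Utilization.} Let $C(c)$ be the set of leaves that have a first-stage edge of color $c$, and put $u(c)=|C(c)|/r$. Then $\sum_cu(c)\le t$, so $\beta=1$. Color $c$ can be complete only if $C(c)$ meets every bundle.

Condition on the coloring of the first stage, and suppose $u(c)<\lambda_i/k$. Draw the leaves of the bundles one at a time. Each draw is from a pool of at least $(1-\eps)r$ leaves. Whatever the earlier draws were, it lands in $C(c)$ with probability at most
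\[
x:=\frac{u(c)}{1-\eps}\ \le\ (1-2\eps)\frac{\ln(r/k)}k .
\]
For large $r$ we have $x\le\eps$. So each bundle, conditioned on the earlier ones, misses $C(c)$ with probability at least
\[
(1-x)^k\ \ge\ e^{-kx/(1-\eps)}\ \ge\ (r/k)^{-(1-\eps)} .
\]
Since $m\ge\eps r/(2k)$ and $r/k\ge r^\eps$, the set $C(c)$ meets all bundles with probability at most $\exp(-\frac\eps2r^{\eps^2})$. At most $tr$ colors appear in the first stage. Hence~\eqref{eq:nec} holds with $\delta=r\exp(-\frac\eps2r^{\eps^2})=o(1/\ln^2r)$.

By~\eqref{eq:grid}, the intervals $[\ln k_i,\ln k_{i+1})$ have length at most $\eps$. They cover $[\ln k_1,(1-\eps)\ln r]$, and so
\[
\eps\sum\nolimits_i\lambda_i\ \ge\ (1-3\eps)\int_{\ln k_1}^{(1-\eps)\ln r}(\ln r-y)\,dy\ =\ (1-3\eps)\Big(\frac{1-2\eps}2-o(1)\Big)\ln^2r .
\]
Lemma~\ref{lem:nec} gives $\alpha\ge(\frac12-O(\eps)-o(1))\ln^2r$. As $\eps$ is arbitrary, the theorem follows.\qed

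\section{Optimal Online Algorithms for Polymatroids and Set Covers}

\subsection{Proof of Theorem~\ref{thm:poly-up}: A Flat Threshold Function}

Take $w=r$ and $\phi(s)=L$. Inequality~\eqref{eq:ode} gives $R'\le-(\kappa-rLe^{-L})R$. Hence
\[
R(L)\ \le\ r\exp\big(-\kappa L+rL^2e^{-L}\big)\ =\ O(1/\ln^3r).
\]
Lemma~\ref{lem:suff} with $|\phi|=L^2$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:poly-low}: Forcing a Constant Rate}\label{sec:cover}

The star construction needs two changes. First, a set shows its contents on arrival, so the second stage cannot create a new partition. We write many candidate partitions into the first stage, each on its own group of points, and reveal later which group matters.

Second, the star forces a rate of only $\ln(r/k)$. To force a constant rate, we spread the sets containing each point over several blocks of decreasing size. Different points divide their sets among the blocks in different proportions. Unless a color samples heavily overall, some proportion keeps a large number of points uncovered after every block.

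Fix an integer $J\ge10$. Put $\eps=1/J$, $\theta=J^{-5}$ and $Q=\lfloor n^{1/(J+5)}\rfloor$. We let $n\to\infty$ with $J$ fixed, and constants in $O(\cdot)$ may depend on $J$.

\textbf{Blocks and Scales.} For $b=3,\dots,J^2+J+1$, block $b$ consists of $Q^b$ sets, whose contents are defined below. The first stage presents the blocks from largest to smallest, with $t$ copies of each set.

Start the scales at $k_1=Q$ and keep those below $Q^{J^2+1}$. By~\eqref{eq:grid}, their number $q$ satisfies $J^3\ln Q\le q=O(\ln Q)$. A scale $k$ with $Q^\sigma\le k<Q^{\sigma+1}$ uses $J$ blocks. For $h=1,\dots,J$, we write $\calb_h$ for block $\sigma+1+h$. Thus $\calb_J$ arrives first and $\calb_1$ last. The number $m_h=\lfloor|\calb_h|/k\rfloor$ satisfies
\begin{equation}\label{eq:m}
Q^h\le m_h\le Q^{h+1},\qquad(1-1/Q)\,|\calb_h|/k\le m_h\le|\calb_h|/k .
\end{equation}

\textbf{Groups and Points.} A \emph{pattern} is a probability vector $\pi$ on $\{1,\dots,J\}$ whose entries are multiples of $J^{-3}$. Each scale $k$ has $Q$ disjoint \emph{groups} of points, and each group has $Q^{J+3}$ points of every pattern. All the following choices are independent.
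\begin{itemize}
\item For each $h$, each group draws disjoint \emph{parts} $P_{h,1},\dots,P_{h,k}\subseteq\calb_h$ of size $m_h$, uniformly at random.
\item For each $j=1,\dots,k$, each point $v$ draws an index $h_v(j)$ from its pattern. It then draws a uniform set from its group's part $P_{h_v(j),j}$.
\end{itemize}
Among the first-stage sets, $v$ belongs to exactly the $k$ sets it drew. The construction uses $O(Q^{J+4}\ln Q)\le n$ points. The other points of the universe belong to no first-stage set.

\textbf{The Second Stage.} For scale $k$, choose one of its $Q$ groups uniformly at random and call it $G$. Present $tk$ copies of the complement of $G$. For each $j$, the sets in $P_{1,j}\cup\dots\cup P_{J,j}$ cover $G$. Every point of $G$ lies in exactly $tk$ of the presented sets. So $\opt=tk$, and a color can be complete only if its first-stage sets cover $G$.

\textbf{The Utilization.} Let $u(c)$ be the sum, over all blocks, of the fraction of the block's sets that have a copy of color $c$. Then $\sum_cu(c)\le t\beta$ with $\beta=J^2+J$. We verify~\eqref{eq:nec} with all $\lambda_i$ equal to
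\[
\lambda=(1-5\eps)J^2\ln Q .
\]
Number the colors in order of first use. The first stage then uses only colors $1,\dots,T$, where $T=tQ^{J^2+J+2}$.

Fix a scale $k$. Call $C\subseteq\calb_h$ \emph{small} if $|C|\le m_hJ^2\ln Q$. Call it \emph{concentrated} for a group if $|C\cap P_{h,j}|>\theta m_h$ for one of that group's parts. The next two claims are proved in Appendix~\ref{app}. The first says that a small collection can exploit the partitions of only a few groups.

\begin{claim}\label{cl:conc}
With probability at least $1-e^{-Q}$, for every $h$, every small $C\subseteq\calb_h$ is concentrated for fewer than $\sqrt Q$ groups of scale $k$.
\end{claim}

The second limits the progress that a color can make in one block.

\begin{claim}\label{cl:step}
Fix a group of scale $k$, a color $c$, a pattern $\pi$ and an index $h$. Let $W$ be the set of the group's points of pattern $\pi$ that color $c$ has not covered when $\calb_h$ begins. The following holds with probability at least $1-2e^{-Q}$. If $|W|\ge Q^{h+3}$, then every small $C\subseteq\calb_h$ that is not concentrated for the group and satisfies
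\[
\pi_h|C|/m_h\le(1-3\eps)\ln Q
\]
leaves at least $Q^{h+2}$ points of $W$ uncovered.
\end{claim}

Let $C_h(c)$ consist of the sets of $\calb_h$ that have a copy of color $c$, and put $X_h=|C_h(c)|/m_h$. Call $c$ \emph{light} if $\sum_h|C_h(c)|/|\calb_h|<\lambda/k$. A color that is not light has $u(c)\ge\lambda/k$, so it is counted by the first term of~\eqref{eq:nec}. For a light color and large $Q$, \eqref{eq:m} gives
\begin{equation}\label{eq:light}
X:=\sum\nolimits_hX_h\ \le\ (1-4\eps)J^2\ln Q .
\end{equation}
In particular, each $C_h(c)$ is small. There are two kinds of light colors.

\textbf{Case I: some $C_h(c)$ is concentrated for $G$.} For each $h$ we have $\sum_c|C_h(c)|\le t|\calb_h|\le2tkm_h$. So at most $2tk/\theta$ colors have $|C_h(c)|>\theta m_h$, and no other color can be concentrated in $\calb_h$. The group $G$ is chosen independently of the first stage and its coloring. By Claim~\ref{cl:conc}, the expected number of light colors in this case is at most
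\[
\frac{2Jtk}{\theta\sqrt Q}+Te^{-Q}=O(tk/\sqrt Q).
\]

\textbf{Case II: no $C_h(c)$ is concentrated for $G$.} Suppose the conclusion of Claim~\ref{cl:step} holds for $G$ and $c$, for all $\pi$ and $h$. We show that $c$ is incomplete.

There is a probability vector $\pi^*$ with $\pi^*_hX_h\le X/J^2$ for all $h$. If some $X_h$ is zero, put all the mass there. Otherwise take $\pi_h^*$ proportional to $1/X_h$ and use $\sum_h1/X_h\ge J^2/X$. Round $\pi^*$ to a pattern $\pi$ with $|\pi_h-\pi_h^*|\le J^{-3}$ for all $h$. By~\eqref{eq:light},
\[
\pi_hX_h\ \le\ (1+\eps)X/J^2\ \le\ (1-3\eps)\ln Q\qquad\text{for all }h .
\]
All $Q^{J+3}$ points of $G$ with pattern $\pi$ are uncovered when $\calb_J$ begins. Apply Claim~\ref{cl:step} with $C=C_h(c)$ for $h=J,J-1,\dots,1$. At least $Q^3$ of these points remain uncovered after $\calb_1$, and no later set contains them. So $c$ is incomplete.

There are $O(1)$ pairs $(\pi,h)$. Hence the expected number of complete colors in this case is $O(Te^{-Q})=O(t/\sqrt Q)$.

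\medskip
The two cases prove~\eqref{eq:nec} with $\delta=O(Q^{-1/2})$. We have $\eps\sum_i\lambda_i\ge(1-5\eps)J^4\ln^2Q$ and $\beta=(1+\eps)J^2$. Lemma~\ref{lem:nec} therefore gives
\[
\frac1\alpha\ \le\ O(Q^{-1/2})+\frac{(1+\eps)^2}{(1-5\eps)\,J^2\ln^2Q}.
\]
Finally, $J\ln Q=(1-o(1))\ln n/(1+5\eps)$. As $J$ is arbitrary, the theorem follows.\qed

\subsection{Two Variants}

\subsubsection*{Variant 1: The optimum is known}

Each lower bound still applies when it is restricted to a single scale. For set covers, this strengthens the $\Omega(\log n/\log\log n)$ bound of~\cite{EGK}. Our instances have minimum degree equal to $\opt$, so the bound also holds when the minimum degree is known.

\begin{cor}
If $\opt$ is announced in advance, the optimal weak competitive ratio is $(1+o(1))\ln r$ for spanning trees, set covers, matroids and polymatroids.
\end{cor}

\begin{proof}
The upper bound is the random coloring of~\cite{FHKS,CCV}. Color uniformly with $\lfloor\opt/L\rfloor$ colors, if this number is positive. Run Step~II of Lemma~\ref{lem:suff} with $d=\opt$ and all elements always awake. Then~\eqref{eq:weak} gives $R'\le-R$, so each color fails with probability at most $re^{-L}=o(1)$.

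For the lower bounds, use only the scale $k=k_1$, so that $\opt=tk$ is fixed in advance. In the star instance, at most $tk/\lambda_1$ colors have $u(c)\ge\lambda_1/k$. In Section~\ref{sec:cover}, at most $tJk/\lambda$ colors are not light. In both cases, the other colors contribute at most $\delta tk$ in expectation, with $\delta=o(1/\ln r)$. Both $\lambda_1$ and $\lambda/J$ are $(1-O(\eps)-o(1))\ln r$. Let $t\to\infty$.
\end{proof}

\subsubsection*{Variant 2: Deterministic algorithms}

For set covers, Theorem~\ref{thm:poly-low} and the algorithm of~\cite{BBJ} show that randomization does not change the order of the ratio. Spanning trees behave differently when no additive loss is allowed.

\begin{cor}
Every deterministic $\alpha$-competitive algorithm for disjoint spanning trees has $\alpha\ge(n-1)/3$.
\end{cor}

\begin{proof}
Present the star with $t=1$. If one color has at least $r/3$ edges, make their leaves the only bundle. Otherwise, split the colors into two families with at least $r/3$ edges each, and form one bundle from the leaves of each family. Then present $r$ copies of the forest, as before. In both cases $\opt\ge r/3$ and $\alg\le1$.
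\end{proof}

\section{Concluding Remarks}

We have determined the optimal competitive ratios for packing set covers, spanning trees, matroid bases and polymatroid bases online, up to lower-order terms. In each case, the ratio is asymptotically the area under a threshold function. The function is linear when every element has rank at most one, and flat in general.

Several questions remain. We do not know whether a deterministic algorithm for set covers can reach the constant $1$. Our spanning tree instances use parallel edges, and the constant for simple graphs may differ. Inequality~\eqref{eq:ode} also suggests threshold functions for elements of rank at most $w$ with $1<w<r$, but we have no matching instances in that range.

\appendix
\section{Proofs}\label{app}

We keep the notation of Section~\ref{sec:cover} and assume that $Q$ is large in terms of $J$. Every block has at most $Q^{J^2+J+1}$ sets. So the number of small subsets of $\calb_h$ is at most
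\begin{equation}\label{eq:count}
(|\calb_h|+1)^{m_hJ^2\ln Q}\ \le\ \exp(m_h\ln^3Q)\ \le\ \exp(Q^{h+1}\ln^3Q).
\end{equation}

\subsection{Proof of Claim~\ref{cl:conc}}

Fix $h$ and a small $C\subseteq\calb_h$, and write $m=m_h\ge Q$. By~\eqref{eq:m}, $|C|/|\calb_h|\le J^2\ln Q/k\le J^2\ln Q/Q$. Each part is a uniform $m$-subset of $\calb_h$. A union bound over the positions of its members in $C$ gives
\[
\Pr\big[|C\cap P_{h,j}|>\theta m\big]\ \le\ 2^m\Big(\frac{J^2\ln Q}Q\Big)^{\theta m}\ \le\ e^{-2m}.
\]
A group has $k\le Q^{J^2+1}\le e^m$ parts in $\calb_h$. So $C$ is concentrated for it with probability at most $e^{-m}$.

The groups are independent. Hence $C$ is concentrated for at least $\sqrt Q$ of them with probability at most $(Qe^{-m})^{\sqrt Q}\le e^{-m\sqrt Q/2}$. By~\eqref{eq:count}, a union bound over $C$ and $h$ leaves a failure probability below $e^{-Q}$.\qed

\subsection{Proof of Claim~\ref{cl:step}}

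Condition on the parts of the group. Call $C\subseteq\calb_h$ \emph{admissible} if it is small, is not concentrated for the group, and satisfies $\pi_h|C|/m_h\le(1-3\eps)\ln Q$. For an admissible $C$, put $x_j=|C\cap P_{h,j}|/m_h$. Then
\[
x_j\le\theta,\qquad\sum\nolimits_jx_j\le|C|/m_h\le J^2\ln Q,\qquad\sum\nolimits_jx_j^2\le J^{-3}\ln Q .
\]
For a point $v$ of the group with pattern $\pi$, define $y_v(C)=\sum_{j:\,h_v(j)=h}x_j$. Call $v$ \emph{exposed} to $C$ if $y_v(C)>(1-2\eps)\ln Q$.

\textbf{Step I: few points are exposed.} The variable $y_v(C)$ is a sum of independent terms with ranges $[0,x_j]$. Its mean is at most $(1-3\eps)\ln Q$. By Hoeffding's inequality, $v$ is exposed with probability at most
\[
\exp\Big(-\frac{2\eps^2\ln^2Q}{J^{-3}\ln Q}\Big)=Q^{-2J}.
\]
These events are independent over the $Q^{J+3}$ points. So at least $Q^{h+2}$ points are exposed to $C$ with probability at most $(Q^{J+3}Q^{-2J})^{Q^{h+2}}\le e^{-Q^{h+2}}$. By~\eqref{eq:count}, with probability at least $1-e^{-Q}$, fewer than $Q^{h+2}$ points are exposed to each admissible $C$.

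\textbf{Step II: many of the other points survive.} Condition further on all indices $h_v(j)$, on all choices of the other groups, on the contents of the blocks that precede $\calb_h$, and on the algorithm's random bits. This determines $W$, since the algorithm is online. It also determines whether the event of Step~I holds. The sets that the group's points draw inside $\calb_h$ are still independent and uniform in their parts.

Assume that the event of Step~I holds and that $|W|\ge Q^{h+3}$. Fix an admissible $C$. At least $Q^{h+3}/2$ points of $W$ are not exposed to $C$. Each such point $v$ avoids all sets of $C$, independently of the others, with probability
\[
\prod\nolimits_{j:\,h_v(j)=h}(1-x_j)\ \ge\ \exp\Big(-\frac{y_v(C)}{1-\theta}\Big)\ \ge\ Q^{-(1-2\eps)/(1-\theta)}\ \ge\ Q^{-(1-\eps)} .
\]
The expected number of these points left uncovered is therefore at least $Q^{h+2+\eps}/2\ge2Q^{h+2}$. By the Chernoff bound, fewer than $Q^{h+2}$ are left with probability at most $\exp(-Q^{h+2}/4)$. By~\eqref{eq:count}, a union bound over all admissible $C$ adds at most $e^{-Q}$ to the failure probability.\qed

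\end{document}
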